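\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\PP}{\mathbf{P}}

\title{O'Grady's filtration and the second Chern class\\ of principal bundles on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
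We prove the analogue of the conjectures of Huybrechts and O'Grady for principal bundles. Let $P$ be a generically trivial principal bundle under a connected reductive group on a projective $K3$ surface $X$, for instance any bundle under a simply connected semisimple group. The second Chern class of every associated vector bundle lies in the piece $S_d(X)$ of O'Grady's filtration, where $2d=h^1(X,\ad P)$. If this class is constant in a family with $m$ moduli, it lies in $S_{d-m}(X)$. No stability or simplicity is assumed. For simple bundles these bounds are optimal, and they extend Voisin's description of the filtration by dimensions of orbits to moduli of principal bundles.
\end{abstract}

\section{Introduction}

Throughout, $X$ denotes a complex projective $K3$ surface. By Beauville and Voisin \cite{BV}, all points on rational curves of $X$ have the same class $c_X\in CH_0(X)$, and every product of two divisors is a multiple of $c_X$. O'Grady \cite{OG} filters $CH_0(X)$ by the subsets
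$$S_d(X)=\{x_1+\ldots+x_d+ac_X,\ x_i\in X,\ a\in\mathbf{Z}\}.$$
We write $S_d^k(X)$ for the set of classes of degree $k$ in $S_d(X)$. For a sheaf or a complex $F$, put $d(F)=\frac12\dim{\rm Ext}^1(F,F)$. O'Grady conjectured that $c_2(F)\in S_{d(F)}(X)$ for stable sheaves. The rigid case had been considered by Huybrechts \cite{Hu}, and both authors proved their statements under numerical assumptions. Voisin removed these assumptions for vector bundles.

\begin{theorem}\label{voisin} (Voisin \cite[Theorems 1.4 and 1.9]{Vo})
\begin{enumerate}
\item For $k>d$, a class belongs to $S_d^k(X)$ if and only if its effective representatives form a subset of $X^{(k)}$ of dimension at least $k-d$.
\item Every simple vector bundle $F$ on $X$ satisfies $c_2(F)\in S_{d(F)}(X)$.
\end{enumerate}
\end{theorem}

Both parts have since been extended.

\begin{theorem}\label{known}
\begin{enumerate}
\item (Li and Zhang \cite{LZ}) Let $F$ be a vector bundle in a smooth projective moduli space of stable sheaves on $X$. If $F$ lies on a subvariety of dimension $m$ along which $c_2$ is constant, then $c_2(F)\in S_{d(F)-m}(X)$.
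\item (Shen, Yin and Zhao \cite{SYZ}) Every object $F$ of $D^b(X)$ satisfies $c_2(F)\in S_{d(F)}(X)$.
\end{enumerate}
\end{theorem}

The paper \cite{LZ} also treats Bridgeland moduli spaces. Twisted sheaves are studied by Chen, Li, Zhang and Zhang \cite{CLZZ} and by Li and Li \cite{LL}.

These results concern the groups $GL_r$ and $PGL_r$, and they do not take into account any further structure on $F$, such as a symplectic form. We treat here structure groups of all types. Let $G$ be a connected reductive group and $P$ a principal $G$-bundle on $X$. Serre duality makes $H^1(X,\ad P)$ a symplectic vector space, and we set
$$d(P)=\tfrac12\,h^1(X,\ad P).$$
We write $P(V)$ for the bundle with fibre $V$ associated with $P$. We call $P$ \emph{generically trivial} if it is trivial on a nonempty Zariski open set, or equivalently if its flag bundle has a rational section. This is automatic when the derived group of $G$ is simply connected. Indeed, by de Jong, He and Starr \cite{dJHS}, torsors under simply connected semisimple groups over $\mathbf{C}(X)$ are trivial. So the condition holds for all bundles under $GL_r$, $Sp_{2r}$, $Spin_r$, $G_2$, $F_4$, $E_8$ and the simply connected $E_6$, $E_7$.

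Our main result is the following.

\begin{theorem}\label{main}
Let $G\subset GL(V)$ be a connected reductive group. Let $(P_y)_{y\in Y}$ be a family of principal $G$-bundles on $X$ over a smooth connected variety $Y$, and let $(x_1,\ldots,x_l):Y\to X^l$ be a morphism, $l\geq0$. Assume that the class
$$z=c_2(P_y(V))+x_1(y)+\ldots+x_l(y)\in CH_0(X)$$
does not depend on $y$. Let $o\in Y$ be such that $P=P_o$ is generically trivial, and let $m$ be the rank of the Kodaira--Spencer map
$$T_{Y,o}\longrightarrow H^1(X,\ad P)\oplus\bigoplus_{j=1}^lT_{X,x_j(o)}.$$
Then $m\leq d(P)+l$ and $z\in S_{d(P)+l-m}(X)$.
\end{theorem}

For the trivial group this is the nontrivial implication of Theorem \ref{voisin}(1), which we use in the proof. For $G=GL(V)$ and $l=0$ it contains Theorems \ref{voisin}(2) and \ref{known}(1), with no simplicity or stability assumption. Taking for $Y$ a point, and replacing $G$ by its image in a representation, we get:

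\begin{corollary}\label{single}
Let $P$ be a generically trivial principal bundle on $X$ under a connected reductive group $G$. For every representation $V$ of $G$,
$$c_2(P(V))\in S_{d(P)}(X).$$
In particular, if $H^1(X,\ad P)=0$, all these classes are multiples of $c_X$.
\end{corollary}

\begin{remark}{\rm For $V$ faithful and $F=P(V)$, the bundle $\ad P$ is a direct summand of $\mathcal{E}nd\,F$. Hence $d(P)\leq d(F)$, and the difference is usually large. For a symplectic bundle of rank $2r$ with $\deg c_2=k$, the bound $d(F)\geq 2rk-4r^2+1$ is replaced by $\frac12h^1(S^2F)$, which equals $(r+1)k-r(2r+1)$ when $F$ is simple. For an $E_8$-bundle with finite automorphism group and $F=\ad P$, $\deg c_2(F)=60k$, the bound $d(F)\geq 14880k-61503$ is replaced by $30k-248$.}
\end{remark}

Call $P$ \emph{simple} if $H^0(X,\ad P)$ is the centre of the Lie algebra of $G$. Stable bundles are simple, and they exist for large $c_2$ by \cite{Ba}. A simple bundle is unobstructed, so it is a member of a family $(P_y)_{y\in Y}$ of simple bundles, with $Y$ smooth and connected, whose Kodaira--Spencer map is everywhere bijective. We call such a family \emph{complete}. The next result shows that Theorem \ref{main} is optimal, and is the exact analogue of Theorem \ref{voisin}(1).

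\begin{theorem}\label{orbits}
Let $G\subset GL(V)$ be connected reductive and let $P$ be a simple, generically trivial $G$-bundle. Put $d=d(P)$ and $k=\deg c_2(P(V))$. Given a complete family containing $P$, set $O_z=\{y\in Y,\ c_2(P_y(V))=z\}$. Then for $0\leq i\leq d$,
$$S_i^k(X)=\{z\in CH_0(X),\ O_z\neq\emptyset,\ \dim O_z\geq d-i\}.$$
In particular the classes $c_2(P_y(V))$ fill out $S_d^k(X)$.
\end{theorem}

Here $O_z$ is a countable union of closed subvarieties, and $\dim O_z$ is the largest of their dimensions.

Voisin represents $c_2(F)$ by degeneracy loci of sections of a positive twist of $F$, and counts their moduli by Serre vanishing. We use instead the base points of rational reductions of $P$ to a Borel subgroup. These reductions are solutions of a nonlinear system of equations, and the main work is to prove that unobstructed solutions exist (Theorem \ref{free}). We describe reductions by their Pl\"ucker coordinates, as Drinfeld does on curves (see \cite{BG}). The way we increase their degree is modelled on the smoothing of combs in \cite{KMM} and \cite{dJHS}. The idea of applying Voisin's construction in families is due to Li and Zhang.

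\begin{remark}{\rm We do not treat bundles which are not generically trivial. They occur only when the derived group is not simply connected, and they have a nonzero Brauer obstruction. For $PGL_r$, the corresponding case of Corollary \ref{single} is the subject of \cite{CLZZ} and \cite{LL}.}
\end{remark}

Section \ref{sec1} contains the existence theorem for Borel reductions. Theorems \ref{main} and \ref{orbits} are deduced from it in Section \ref{sec2}.

\section{Unobstructed Borel reductions}\label{sec1}

In this section $G$ is simple and simply connected, of rank $r$, and $P$ is a principal bundle under the adjoint group $G_{ad}$. Its base $S$ is $X$ or $\PP^2$. We fix a very ample divisor $H$ on $X$ and write $\cO_X(j)=\cO_X(jH)$. Some notation is needed to state the result.

Let $B=\mathbf{T}N$ be a Borel subgroup of $G$. Let $\alpha_i$, $\alpha_i^\vee$, $\omega_i$ be the simple roots, simple coroots and fundamental weights, and $2\rho^\vee$ the sum of the positive coroots. We identify $\fg$ with its dual by the Killing form. Let $V_i$ be the fundamental representations, with highest weight vectors $v_i$. The orbit of $v=(v_i)$ in $\bigoplus V_i$ is $G/N$. Let $A$ be its closure, and let $A^\circ\subset A$ be the open set where at most one of the $r$ components vanishes.

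The variety $A^\circ$ is smooth. Indeed, let $Q_i'$ be the derived group of the $i$-th minimal parabolic subgroup. It is the stabilizer of $(v_j)_{j\neq i}$, and $G/Q_i'$ is closed in $\prod_{j\neq i}(V_j\setminus0)$. The group $Q_i'$ acts through $SL_2$ on the plane $W_i=\overline{Q_i'v_i}\subset V_i$. Hence the open set of $A$ where the components of index $j\ne i$ are nonzero is the rank $2$ vector bundle
$$A_i=G\times^{Q_i'}W_i\longrightarrow G/Q_i',$$
and $G/N$ is the complement of its zero section.

The action of $G$ gives a map $\Omega_{A^\circ}\to\fg\otimes\cO$, which at $v$ is the inclusion of $\fb$. With $\fr_i=(\fq_i')^\perp$, we have on $A_i$ an exact sequence of associated bundles
\begin{equation}\label{cot}
0\to\fr_i\to\Omega_{A_i}\to W_i^*\to0.
\end{equation}
At the point $(v_1,\ldots,tv_i,\ldots,v_r)$, the map to $\fg$ is the inclusion on $\fr_i$, and it induces $t$ times a fixed isomorphism $W_i^*\cong\fb/\fr_i$.

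The group $\widehat G=(G\times\mathbf{T})/Z(G)$ acts on $A$, the pair $(g,t)$ acting on $V_i$ by $\omega_i(t)^{-1}g$. The stabilizer of $v$ projects isomorphically onto the Borel subgroup of $G_{ad}$. By a \emph{reduction} of $P$ we mean a rational section of its flag bundle. It is defined outside a finite set, and there it determines a lift $\widehat P$ of $P$ to $\widehat G$ and a section $s$ of $\widehat P(G/N)$. The lift extends to $S$, because line bundles and finite \'etale covers extend in codimension $2$ and $\widehat G\to G_{ad}\times\mathbf{T}/Z(G)$ is an isogeny. So a reduction is given by a lift $\widehat P$ and a section $s=(s_i)$ of $\widehat P(A)$ whose components
$$s_i\in H^0(S,\cV_i),\qquad \cV_i=\widehat P(V_i),$$
have finite zero schemes $Z_i$. The points of the $Z_i$ are the \emph{base points}. By changing $\widehat P$, one can tensor one $\cV_i$ by any line bundle and keep the others. We put $L_i=c_1(\cV_i)/\dim V_i$.

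A reduction is \emph{admissible} if the $Z_i$ are pairwise disjoint, that is, if $s$ takes values in $A^\circ$. For any section $s$ of $\widehat P(A^\circ)$, let $T_s$ be the pull-back of the relative tangent bundle and put $\cB_s=T_s^*$. If $s$ is an admissible reduction, then $\cB_s\to\ad P$ identifies $\cB_s$ with the saturated subsheaf of Borel subalgebras defined by $s$. Indeed both sheaves are reflexive, and they agree outside the base points.

An admissible reduction on $X$ is called \emph{$n$-free} if all the $L_i-nH$ are nef and
$$H^0(X,\cB_s(j))=H^1(X,\cB_s(j))=0\quad\text{for }0\leq j\leq n.$$

\begin{theorem}\label{free}
A generically trivial $G_{ad}$-bundle on $X$ has $n$-free reductions for every $n$.
\end{theorem}

We first prove this for the trivial bundle, by pull-back from $\PP^2$, and then transport the result along birational isomorphisms of bundles. We start with two lemmas. Recall that the scheme of sections of $\widehat P(A^\circ)$ has tangent space $H^0(T_s)$ and obstruction space $H^1(T_s)$ at $s$.

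\begin{lemma}\label{general}
Let $s$ be a section of $\widehat P(A^\circ)$ such that $T_s$ is $0$-regular, that is, $H^1(T_s(-1))=H^2(T_s(-2))=0$. Then the scheme of sections is smooth at $s$, and a general deformation of $s$ is an admissible reduction with reduced $Z_i$. This deformation meets a given closed subset of codimension $2$ of $\widehat P(A^\circ)$ in a finite set, and avoids a given closed subset of codimension $3$.
\end{lemma}

\begin{proof}
The bundle $T_s$ is globally generated and $H^1(T_s)=0$. So a neighbourhood $\Sigma$ of $s$ is smooth, and so is the evaluation map $\Sigma\times S\to\widehat P(A^\circ)$. As $A^\circ\setminus G/N$ is smooth of codimension $2$, we conclude by a dimension count and generic smoothness.
\end{proof}

By Serre duality, the lemma applies to $n$-free reductions on $X$ for $n\geq2$.

\begin{lemma}\label{admissible}
A generically trivial bundle has an admissible reduction.
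\end{lemma}

\begin{proof}
Take any reduction $s$. For $x\in S$, let $\mu_j(x)$ be the order of vanishing of $s_j$ at $x$. Put $\mu(x)=\sum\mu_j(x)\alpha_j^\vee$ and $|\mu(x)|=\sum\mu_j(x)$.

Fix $i$. Outside the base points, $W_i$ defines a subbundle of $\cV_i$ which contains $s_i$. Its saturated extension $\cW_i\subset\cV_i$ is locally free of rank $2$. Replace $s_i$ by a general section of $\cW_i(e)$, $e\gg0$, and keep the other components. This gives a new reduction, and $|\mu|=1$ at its new base points. At an old base point $x$, the new order $\mu_i'(x)$ is the least order of a local section of $\cW_i$, seen as a section of $\cV_i$. In particular $\mu'_i(x)\leq\mu_i(x)$.

The line $\bigwedge^2W_i$ is a highest weight line, of weight $2\omega_i-\alpha_i=\sum_{j\neq i}c_j\omega_j$ with $c_j\geq0$. Let $w_1,w_2$ be a local basis of $\cW_i$. Then $w_1\wedge w_2$ is a unit times the Cartan product $\prod s_j^{c_j}$, since this holds on a punctured neighbourhood of $x$. The ring $\mathbf{C}[G/N]$ is a domain, so orders of vanishing add under Cartan products. Hence
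$$2\mu_i'(x)\leq{\rm ord}_x(w_1\wedge w_2)=\sum_{j\ne i}c_j\mu_j(x)=2\mu_i(x)-\langle\alpha_i,\mu(x)\rangle.$$
If $\mu(x)\neq0$, then $\langle\alpha_i,\mu(x)\rangle>0$ for some $i$, because the Killing form is positive definite on the coroot lattice. For this $i$ the operation lowers $|\mu(x)|$. After finitely many operations we have $|\mu|\leq1$ everywhere.
\end{proof}

On $\PP^2$, a reduction of the trivial bundle is a collection $u=(u_i)$ of polynomials $u_i\in V_i\otimes H^0(\cO(n_i))$. Its \emph{degree} is $\tau=\sum n_i\alpha_i^\vee$, and we put $a_i=\langle\alpha_i,\tau\rangle$.

\begin{proposition}\label{plane}
The trivial bundle on $\PP^2$ has an admissible reduction $u$ with all $n_i>0$ and
$$H^0(\PP^2,\cB_u(j))=H^1(\PP^2,\cB_u(j))=0\quad\text{for all }j\leq0.$$
\end{proposition}

\begin{proof}
Call $u$ \emph{regular} if it is an admissible reduction and $T_u$ is $0$-regular. Let $u$ be regular, and let $C=\{f=0\}$ be a smooth curve of degree $e$ containing no base point. On $C$, the section $u_i$ gives an exact sequence
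\begin{equation}\label{ext}
0\to\cO_C\to\cW_{i|C}\to\cO_C(a_i)\to0.
\end{equation}
Replacing $u_i$ by $fu_i$ gives a section $u'$ which still takes values in $A^\circ$. Multiplication by $f$ is an isomorphism of $A^\circ$-bundles outside $C$, and near $C$ it rescales the fibres of $A_i\to G/Q_i'$. Its differential therefore gives an exact sequence
\begin{equation}\label{tooth}
0\to T_u\to T_{u'}\to\cW_i(e)_{|C}\to0,
\end{equation}
and $T_{u'}(-C)$ is the subsheaf of $T_u$ formed by the sections whose restriction to $C$ lies in $\cW_i$. If $H^1(C,\cW_i(e-1))=0$, then $T_{u'}$ is $0$-regular. By Lemma \ref{general}, a general deformation $u''$ of $u'$ is then regular, of degree $\tau+e\alpha_i^\vee$.

\medskip
{\it Step 1. Regular reductions exist in every degree with all $n_i\geq0$.}
A constant reduction is regular. If $\tau\neq0$, there is an $i$ with $n_i>0$ and $\langle\alpha_i,\tau\rangle\geq1$. By induction there is a regular reduction of degree $\tau-\alpha_i^\vee$, and it has $a_i\geq-1$. By (\ref{ext}) the construction above applies with $C$ a line.

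\medskip
{\it Step 2. Let $u$ be regular with all $a_i\geq4$, and general in its family. Then the bundles $\cW_i(-1)$ are ample on a general line and on a general cubic.}
Fix a line $\ell$ containing no base point. The differential of the map sending $u$ to the class of the extension (\ref{ext}) on $\ell$ is the composition
$$H^0(\PP^2,T_u)\to H^0(\ell,\fg/\fn)\to H^1(\ell,\fn)\to H^1(\ell,\cO(-a_i)),$$
where the last map comes from the simple root quotient of $\fn$. The first map is onto by $0$-regularity, the second because $H^1(\ell,\fg\otimes\cO)=0$, and the third because $\ell$ is a curve. So the extension is general, and the degrees of the two summands of $\cW_{i|\ell}$ differ by at most one. Both are thus at least $2$. It follows that $\cW_i(-1)$ is ample on a general line and on a general triangle. As ampleness is an open condition, it is ample on a general cubic.

\medskip
{\it Step 3. Minimizing the obstruction.}
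Put $h(u)=h^1(T_u(-3))$. For $u$ as in Step 2, take for $C$ a general cubic. Then $H^1(C,\cW_i(j))=0$ for $j\geq0$. So $u''$ is regular, and (\ref{tooth}) gives an exact sequence
$$H^0(C,\cW_i)\xrightarrow{\ \delta_i\ }H^1(T_u(-3))\to H^1(T_{u'}(-3))\to0.$$
Thus $h(u'')\leq h(u)$, with strict inequality if $\delta_i\neq0$.

Let $h_q$ be the minimum of $h$ over the regular reductions with all $a_i\geq q$. It is a nondecreasing function of $q$. A fixed number of the operations just described adds $6\rho^\vee$ to $\tau$, and so adds $6$ to each $a_i$. One operation lowers each $a_i$ by at most $9$. Hence there is a $q_0\geq4$ such that $h_{q+6}\leq h_q$ for $q\geq q_0$, and $h_q$ is constant in this range.

Choose $u$ regular with all $a_i\geq q_0+9$ and $h(u)=h_{q_0}$, general in its family, and fix a general cubic $C$. By minimality, $h$ is constant and all the $\delta_i$ vanish on a neighbourhood $\Sigma$ of $u$. Now $\delta_i$ is the restriction of the connecting map in
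\begin{equation}\label{restr}
H^0(\PP^2,T_u)\to H^0(C,T_u)\to H^1(T_u(-3))\to0.
\end{equation}
So for every $u\in\Sigma$, the image $E_u$ of the first map contains all the $H^0(C,\cW_i)$.

\medskip
{\it Step 4. We have $E_u=H^0(C,T_u)$.}
Restriction to $C$ has constant rank on $\Sigma$. Locally in the analytic topology, its image is a manifold $I$ of sections over $C$, with tangent spaces $E_u$. We use the fact that the bracket of two vector fields on $I$ is tangent to $I$.

For $p\geq0$, let $T^p\subset T_{G/N}$ be the invariant distribution spanned at $v$ by $\mathfrak t$ and the $\fg_{-\gamma}$, where $\gamma$ runs over the positive roots of height at most $p$. We have $[T^1,T^p]\subset T^{p+1}$, and the resulting linear map
\begin{equation}\label{levi}
T^1\otimes T^p\to T^{p+1}/T^p\qquad(p\geq1)
\end{equation}
is induced, up to sign, by the bracket of $\fg$. Pulled back to $C$, these bundles satisfy $T^1=\bigoplus\cW_i$ and
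$$T^p/T^{p-1}=\bigoplus_{{\rm ht}\,\gamma=p}\mathcal{L}_\gamma,\qquad\mathcal{L}_\gamma=\cO_C(\langle\gamma,\tau\rangle).$$
By Step 2, all Harder--Narasimhan slopes of the $\cW_i$ and $\mathcal{L}_\gamma$ on $C$ exceed $3$. In particular $H^1(C,T^p)=0$ for $p\geq1$.

We show by induction on $p$ that $H^0(C,T^p)\subset E_u$ at every point of $I$. The case $p=1$ is Step 3. Assume the statement for $p$. Any $\xi\in H^0(C,T^1)$ and $\eta\in H^0(C,T^p)$ extend to local vector fields on $I$ with values in these two spaces. For $x\in C$, let ${\rm ev}_x:I\to G/N$ be the evaluation map. If $\theta$ is a local $1$-form vanishing on $T^p$, Cartan's formula gives
$$({\rm ev}_x^*\theta)([\xi,\eta])=-d\theta(\xi(x),\eta(x)).$$
So $[\xi,\eta]$ lies in $E_u\cap H^0(C,T^{p+1})$, and its class modulo $T^p$ is computed pointwise by (\ref{levi}).

Write a root of height $p+1$ as $\beta=\gamma+\alpha_i$, with $\gamma$ a root. Put $\mathcal{E}=\mathcal{L}_\gamma$ if $p\geq2$, and $\mathcal{E}=\cW_j$ if $\gamma=\alpha_j$. The sections of $\mathcal{E}$ come from sections of $T^p$. The map (\ref{levi}) induces a surjection $\cW_i\otimes\mathcal{E}\to\mathcal{L}_\beta$. By (\ref{ext}) its kernel is a quotient of $\cW_i\oplus\mathcal{E}$, so it has no $H^1$. Moreover, on a curve of genus $g$, multiplication of sections is surjective for two bundles all of whose slopes exceed $2g$ \cite[Theorem 2.1]{Bu}. Here $g=1$, so
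$$H^0(C,\cW_i)\otimes H^0(C,\mathcal{E})\to H^0(C,\mathcal{L}_\beta)$$
is onto. The brackets thus span $H^0(C,T^{p+1}/T^p)$, which completes the induction.

\medskip
By (\ref{restr}) we get $H^1(T_u(-3))=0$, that is, $H^1(\cB_u)=0$. On a general line $\ell$, the bundle $T_u$ is filtered by ample bundles, so $H^0(\ell,\cB_u(j))=0$ for $j\leq0$. For these $j$ it follows that $H^0(\cB_u(j))=0$ and that $H^1(\cB_u(j-1))$ injects into $H^1(\cB_u(j))$. Finally all $n_i$ are positive because all $a_i$ are.
\end{proof}

\begin{corollary}\label{trivial}
Theorem \ref{free} holds for the trivial bundle.
\end{corollary}

\begin{proof}
Let $\psi:X\to\PP^2$ be a finite morphism with $\psi^*\cO(1)=\cO_X(n+1)$, and let $s=\psi^*u$. Then $s$ is admissible, $L_i=(n+1)n_iH$ and $\cB_s=\psi^*\cB_u$. Since $H^1(X,\cO_X(j))=0$ for all $j$, the bundle $\psi_*\cO_X(j)$ is a sum of line bundles by Horrocks' criterion. For $j\leq n$ their degrees are $\leq0$, because $H^0(\cO_X(j-n-1))=0$. We conclude by the projection formula.
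\end{proof}

A birational isomorphism of bundles does not preserve the vanishing of $H^1$, but it only introduces an error which grows linearly with the twist. The next proposition removes such errors.

\begin{proposition}\label{linear}
Let $P$ be a $G_{ad}$-bundle on $X$ and $c$ a constant. Assume that for every $n$ there is an admissible reduction $s$ of $P$ such that all the $L_i-nH$ are nef and
\begin{equation}\label{bound}
h^0(\cB_s(j))=0,\qquad h^1(\cB_s(j))\leq c(j+1)\qquad\text{for }0\leq j\leq n.
\end{equation}
Then $P$ has $n_0$-free reductions for every $n_0$.
\end{proposition}

\begin{proof}
Suppose that $P$ has no $n_0$-free reduction. We let $n$ tend to infinity and pass to subsequences freely. A quantity is called \emph{bounded} if its absolute value is bounded independently of $n$.

For each $n$, take an irreducible component of the scheme of sections through the given reduction. Let $\Sigma$ be the open set of its points which are admissible reductions satisfying (\ref{bound}). For every $s\in\Sigma$, deformation theory gives
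\begin{equation}\label{dim}
\dim\Sigma\geq h^0(T_s)-h^1(T_s)\geq h^0(T_s)-c.
\end{equation}

\medskip
{\it Step 1. A fixed subsheaf on a fixed curve.}
Choose $e$ with $h^0(\cO_X(e))>c(n_0+e+1)$, and let $n\geq n_0+e$. For each $s\in\Sigma$ there is a nonzero class in $H^1(\cB_s(j))$ for some $0\le j\leq n_0$. By (\ref{bound}) it is killed by the equation of some $C\in|eH|$. Hence $H^0(C,\cB_s(n_0+e)_{|C})\neq0$. This is a closed condition on $(s,C)$, so it holds with one and the same $C$ on a subvariety $\Sigma'\subset\Sigma$ of codimension at most $\dim|eH|$.

The sheaf $\cO_C$ is filtered by sheaves $\cO_{C'}(-C'')$, with $C'$ an integral component of $C$ and $0\leq C''\leq C$. So we may assume that, for a fixed component $C'$ with normalization $\Gamma$ and for all $s\in\Sigma'$, the bundle $\cB_{s|\Gamma}$ has a line subsheaf of bounded degree.

The degree and genus of $\Gamma$ are bounded. So are the Harder--Narasimhan slopes of $\ad P_{|\Gamma}$, since $\ad P$ is self-dual and a fixed twist of it is globally generated. The map $\cB_{s|\Gamma}\to\ad P_{|\Gamma}$ is injective. Hence the largest slope of $\cB_{s|\Gamma}$ is bounded. Shrink $\Sigma'$ so that the Harder--Narasimhan filtrations of the $\cB_{s|\Gamma}$ form a family. Along a subsequence, each slope is either bounded or tends to $-\infty$. Let $\cF_s\neq0$ be the step of the filtration which collects the bounded slopes.

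Subsheaves $\cF\subset\ad P_{|\Gamma}$ of bounded degree are parametrized by Quot schemes of bounded dimension, because the spaces ${\rm Hom}(\cF,\ad P_{|\Gamma}/\cF)$ have bounded dimension. Replacing $\Sigma'$ by a smooth locally closed subvariety, still of bounded codimension in $\Sigma$, we may assume that $\cF_s=\cF$ is independent of $s\in\Sigma'$.

\medskip
{\it Step 2. For $n$ large, $s\in\Sigma'$ and $x\in\Gamma$ general, the image of $T_{\Sigma',s}\to T_{s,x}$ contains the annihilator of $\cF_x$.}
By (\ref{dim}), $T_{\Sigma',s}$ has bounded codimension in $H^0(X,T_s)$. Since $\cB_s$ is saturated in $\ad P$,
$$h^1(T_s(-C'))=h^1(\cB_s(C'))\leq h^1(\cB_s(C))+h^0\big(\ad P(C)/\ad P(C')\big),$$
and the right side is bounded. The arithmetic genus of $C'$ is bounded too. So the image of $T_{\Sigma',s}$ in $H^0(\Gamma,T_s)$ has bounded codimension. It therefore contains a subspace of bounded codimension of $H^0(\Gamma,\mathcal{G})$, where $\mathcal{G}=(\cB_{s|\Gamma}/\cF)^*\subset T_{s|\Gamma}$.

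All slopes of $\mathcal{G}$ tend to $+\infty$. Thus for any given $p$ and for $n$ large, sections of $\mathcal{G}$ can take arbitrary values at any $p$ distinct points. A subspace which does not generate $\mathcal{G}$ generically then has codimension at least $p$. This proves the assertion.

\medskip
{\it Step 3. A fixed parabolic subalgebra.}
Let $s$ and $x$ be as in Step 2. Put $\ff=\cF_x$, and let $\fb\supset\fn$ be the Borel subalgebra defined by $s(x)$ and its nilradical. The inclusion $\ff\subset\fb$ persists when $s$ moves in $\Sigma'$. Differentiating it and using Step 2, we find $[\ff^\perp,\ff]\subset\fb$. By invariance of the Killing form, this says that
$$[\fn,\ff]\subset\ff.$$
A closed subgroup $K\subset G$ containing $N$ satisfies $[Q,Q]\subset K\subset Q$ for a parabolic subgroup $Q\supset B$ (see \cite[Section 2]{Pa}), and then $\fq$ is the normalizer of ${\rm Lie}\,K$. We apply this to the normalizer of $\ff$. Here $Q\neq G$, because $\fg$ is simple and $0\neq\ff\neq\fg$.

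So, by taking twice the normalizer of the saturation $\overline{\cF}$ of $\cF$, we obtain a subbundle $\fq\subset\ad P_{|\Gamma}$ of proper parabolic subalgebras. It contains the Borel subalgebras defined by all $s\in\Sigma'$. By Step 2 again, $\ff^\perp\subset\fq_x$. Hence the nilradical $\fu=\fq^\perp$ is contained in $\overline{\cF}$.

The degrees of $\cF$ and $\overline{\cF}$ are bounded, so $\overline{\cF}/\cF$ has bounded length. Therefore
\begin{equation}\label{length}
\fu/(\fu\cap\cB_{s|\Gamma})\quad\text{has bounded length.}
\end{equation}
If a subbundle $\mathcal{E}\subset\ad P_{|\Gamma}$ has bounded degree, so does its normalizer. Indeed the normalizer is the kernel of $\ad P_{|\Gamma}\to\mathcal{H}om(\mathcal{E},\ad P_{|\Gamma}/\mathcal{E})$, a map between bundles with bounded slopes. It follows that $\deg\fq$ and $\deg\fu$ are bounded.

\medskip
{\it Step 4. The contradiction.}
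The reduction $s$, restricted to the generic point of $\Gamma$, extends to a Borel reduction on all of $\Gamma$, and $\fu\subset\fb\subset\fq$ everywhere. Let $k_i$ be the number of zeros of $s_i$ on $\Gamma$, counted with multiplicity. Let $J\neq\emptyset$ be the set of $i$ such that $\alpha_i$ is a root of $\fu$. The sum of the roots of $\fu$ is $\sum_{i\in J}b_i\omega_i$ with $b_i>0$. The line subbundle of $\cV_{i|\Gamma}$ containing $s_i$ has degree $k_i$, so
$$\deg\fu=\sum_{i\in J}b_i\,(k_i-L_i\cdot C').$$
Since $L_i\cdot C'\geq n$, one of the $k_i$, $i\in J$, is unbounded.

Near a zero of order $k$ of $s_i$ on $\Gamma$, with local parameter $t$, the description following (\ref{cot}) gives $\cB_{s|\Gamma}=\fr_i+t^k\fb$. For $i\in J$, the image of $\fu$ in $\fb/\fr_i$ is a line subbundle. So this point contributes at least $k$ to the length in (\ref{length}), and that length is at least $k_i$. This is a contradiction.
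\end{proof}

Let $g:P\dashrightarrow P'$ be an isomorphism of $G_{ad}$-bundles defined outside a curve $C\subset X$. In \'etale local trivializations, $g$ gives a rational map to $PGL(V_i)$. We represent it by a matrix $g_i$ of regular functions without common factor. We call $g$ \emph{admissible} if at each point of $X$ at most one of the matrices $g_i$ is zero.

\begin{lemma}\label{transfer}
If $g:P\dashrightarrow P'$ is admissible and Theorem \ref{free} holds for $P$, then it holds for $P'$.
\end{lemma}

\begin{proof}
Let $s$ be an $n$-free reduction of $P$, with $n\geq2$. Let $\Delta_i\subset\widehat P(A^\circ)$ be the locus where $g_i$ kills the $i$-th component. We claim that $\Delta_i$ has codimension at least $2$, and that $\Delta_i\cap\Delta_j$ has codimension at least $3$ for $i\neq j$.

This is clear over $X\setminus C$. Over $C$, the complement of $\widehat P(G/N)$ has codimension $3$ in $\widehat P(A^\circ)$ and can be ignored. If $g_i(x)\neq0$, the fibre of $\Delta_i$ over $x$ is contained in the preimage of a divisor of class $\omega_i$ on $G/B$. All components of this divisor have classes proportional to $\omega_i$, as they come from the partial flag variety in $\PP(V_i)$. So two such divisors with different indices have no common component. Now $g_i$ and $g_j$ are both nonzero at all but finitely many points of $C$, and one of them is nonzero at each remaining point. The claim follows.

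By Lemma \ref{general}, after deforming $s$, the sections $g_is_i$ have finite and pairwise disjoint zero sets. They are then the components of the reduction $s'=g(s)$ of $P'$, which is admissible. The difference $L_i(s')-L_i(s)={\rm div}(\det g_i)/\dim V_i$ does not depend on $s$.

Choose $E\in|aH|$ such that $g^{-1}$ maps $\ad P'$ into $\ad P(E)$. Then $\cB_{s'}=\cB_s(E)\cap\ad P'$. So $\cB_s(E)/\cB_{s'}$ embeds in $\mathcal{K}=\ad P(E)/\ad P'$, a sheaf supported on a curve and independent of $s$. For $0\leq j\leq n-a$ we obtain
$$h^0(\cB_{s'}(j))=0,\qquad h^1(\cB_{s'}(j))\leq h^0(\mathcal{K}(j))\leq c(j+1),$$
with $c$ independent of $n$. Proposition \ref{linear} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Let $P_0$ be the trivial bundle, and let $s$ be an admissible reduction of $P$ given by Lemma \ref{admissible}. Bundles under a Borel subgroup are Zariski locally trivial. So there is a curve $C=\{f=0\}$ containing the base points, and an isomorphism $g_0:P_0\to P$ over $X\setminus C$ carrying the constant reduction to $s$. Locally on $X$, the action of $g_0$ on $V_i$ is represented by a matrix with poles along $C$ which sends $v_i$ to $s_i$.

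Let $P_1$ be the bundle induced from $\cO_X(C)$ by the cocharacter $\lambda=2q\rho^\vee$, and let $h:P_0\dashrightarrow P_1$ be given locally by $\lambda(f)$. On $V_i$, the map $h$ is represented by a diagonal matrix of powers of $f$, one of which is $1$. So $h$ is admissible.

The inverse $h^{-1}$ is represented by a diagonal matrix which fixes $v_i$ and is divisible by $f^{2q}$ on the other weight spaces. For $q$ large, $g_0h^{-1}:P_1\dashrightarrow P$ is therefore represented by a regular matrix sending $v_i$ to $s_i$. This matrix can vanish only on $Z_i$, so $g_0h^{-1}$ is admissible. We conclude by Corollary \ref{trivial} and two applications of Lemma \ref{transfer}.
\end{proof}

\section{Second Chern class of principal bundles}\label{sec2}

We now prove Theorems \ref{main} and \ref{orbits}. We use the weighted form of Theorem \ref{voisin}(1).

\begin{proposition}\label{weighted} (Voisin \cite[Proposition 2.5]{Vo})
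Let $m_1,\ldots,m_p$ be positive integers and $e\geq0$. Let $Z\subset X^p$ be a closed subvariety of dimension at least $p-e$ on which the class $\sum m_jx_j\in CH_0(X)$ is constant. Then this class lies in $S_e(X)$.
\end{proposition}

Such a $Z$ is isotropic for a symplectic form on $X^p$ by Mumford's theorem \cite{Mu}, so $\dim Z\leq p$.

Let $G\subset GL(V)$ be connected reductive, of semisimple rank $r$, and let $P$ be a generically trivial $G$-bundle. Let $P'$ be the induced bundle under the adjoint group. It has the same flag bundle as $P$. Since $H^1(X,\cO_X)=0$, we have $H^1(\ad P')=H^1(\ad P)$. Put $d=d(P)$.

By Theorem \ref{free}, we can choose a $2$-free reduction of each simple factor of $P'$. By Lemma \ref{general}, we may assume that all the schemes $Z_i$, for all the factors, are reduced and pairwise disjoint. We now write $s$, $A^\circ$, $\widehat G$, $T_s$, $\cB_s$ for the products over the simple factors. Thus
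\begin{equation}\label{van}
H^0(X,\cB_s)=H^1(X,\cB_s)=0,\qquad H^1(X,T_s)=H^2(X,T_s)=0.
\end{equation}
Let $b_1,\ldots,b_\nu$ be the base points. Let $\pi:\widetilde X\to X$ be their blow-up, with exceptional curves $E_j$. If $b_j\in Z_i$, then $s_i$ spans a subbundle $\cO(E_j)\subset\pi^*\cW_i$ near $E_j$. So the reduction extends to $\widetilde X$, and it maps $E_j$ to a line of class $\alpha_i^\vee$ in the flag variety. Let $\widetilde\fb\subset\pi^*\ad P'$ be the resulting bundle of Borel subalgebras.

\begin{lemma}\label{count}
\begin{enumerate}
\item $c_2(P(V))\equiv\sum_jm_jb_j$ modulo $\mathbf{Z}c_X$, where $m_j$ is a positive integer depending only on $V$ and on the index $i$ such that $b_j\in Z_i$.
\item $h^0(X,T_s)=\nu-d+r+h^0(X,\ad P')$.
\item $H^1(\widetilde X,\widetilde\fb)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $i(j)$ be the index with $b_j\in Z_{i(j)}$. The bundle $\pi^*P(V)$ is filtered by line bundles of the form
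$$\pi^*M_\chi\otimes\cO\Big(\sum_j\langle\chi,\alpha_{i(j)}^\vee\rangle E_j\Big),$$
where $\chi$ runs over the weights of $V$ with multiplicity. We have $\pi_*(E_j^2)=-b_j$, and products of divisors on $X$ lie in $\mathbf{Z}c_X$. The Whitney formula gives the statement with
$$m_j=\tfrac12\sum_\chi\langle\chi,\alpha^\vee_{i(j)}\rangle^2.$$
This is an integer because the weights of an $SL_2$-module are symmetric, and it is positive because $V$ is faithful.

2. Let $\mathcal{N}\subset\cB_s$ be the saturated subsheaf of nilradicals. The actions of $G$ and of the torus on $A^\circ$ give exact sequences
$$0\to\mathcal{N}\to\ad P'\to T_s\to\mathcal{C}\to0,\qquad
0\to\mathcal{N}\to\cB_s\to\bigoplus_{i=1}^r\mathcal{I}_{Z_i}\to0,$$
with $\mathcal{C}$ supported at the base points. To see this near a point of $Z_i$, write $s_i=(x,y)$ in a basis of $\cW_i$, so that $x,y$ are local coordinates. The $i$-th factor of the torus acts on $A_i$ by the Euler vector field of the fibres, and the other factors act freely on the base. This gives the second sequence. The stalk of $\mathcal{C}$ is the quotient of $\cO^2$ by the submodule generated by $\mathfrak{sl}_2\cdot(x,y)$, that is, by $(x,-y)$, $(y,0)$, $(0,x)$. It has length $3$.

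As $\chi(\cB_s)=\chi(T_s)$, we get
$$\chi(\ad P')=(\chi(T_s)-2r+\nu)+\chi(T_s)-3\nu.$$
On the other hand $\chi(\ad P')=2h^0(\ad P')-2d$, and $\chi(T_s)=h^0(T_s)$ by (\ref{van}).

3. Near an exceptional curve $E$ over $Z_i$, the description following (\ref{cot}) gives an exact sequence
$$0\to\pi^*\fr_i\to\widetilde\fb\to\pi^*\cW_i^*(E)\to0.$$
Here $\fr_i$ includes the Borel subalgebras of the other simple factors. Since $R\pi_*\cO(E)=\cO_X$, the sheaf $R^1\pi_*\widetilde\fb$ vanishes and $\pi_*\widetilde\fb$ is locally free. Hence $\pi_*\widetilde\fb=\cB_s$, and we apply (\ref{van}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply the above to $P=P_o$. The group $\widehat G$ is a finite central extension of the product of the adjoint group and a torus. We keep the torus bundle constant in $y$. By proper base change, after replacing $Y$ by an \'etale neighbourhood of $o$, the lift $\widehat P$ extends to a family of lifts $\widehat P_y$.

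Let $\Sigma\to Y$ be the relative scheme of sections of the $\widehat P_y(A^\circ)$. By (\ref{van}) it is smooth over $Y$ at $(o,s)$. By Lemma \ref{count}(2), its dimension there is
\begin{equation}\label{dimsigma}
\dim Y+\nu-d+r+h^0(\ad P').
\end{equation}
Replace $\Sigma$ by a smooth connected \'etale neighbourhood of $(o,s)$ over which the base points stay reduced and can be numbered. We get a morphism
$$\phi=(b_1,\ldots,b_\nu,x_1,\ldots,x_l):\Sigma\to X^{\nu+l}.$$

Let $\xi$ be a tangent vector at $(o,s)$ killed by $d\phi$. Along $\xi$ the base schemes are constant to first order. So $\xi$ defines a first order deformation of the Borel bundle on the fixed surface $\widetilde X$, with a class in $H^1(\widetilde X,\widetilde\fb)$. The image of this class in $H^1(\widetilde X,\pi^*\ad P')=H^1(X,\ad P)$ is the Kodaira--Spencer class of the deformation of $P$. It vanishes by Lemma \ref{count}(3). The points $x_j$ do not move either. Hence the image of $\xi$ in $T_{Y,o}$ lies in a subspace of dimension $\dim Y-m$.

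Suppose that this image is zero. Then $\xi\in H^0(X,T_s)$, and the induced deformation of the reduction is a section of $\pi^*\ad P'/\widetilde\fb$ on $\widetilde X$. By Lemma \ref{count}(3), such sections form a space of dimension at most $h^0(\ad P')$. If this section is zero too, then outside the base points $\xi$ is a section of the trivial bundle $\fb/\fn$. These sections form a space of dimension $r$. Altogether
$$\dim{\rm Ker}\,d\phi\leq\dim Y-m+h^0(\ad P')+r.$$
Comparing with (\ref{dimsigma}), we find that the closure $Z$ of the image of $\phi$ satisfies
$$\dim Z\geq\nu-d+m=(\nu+l)-(d+l-m).$$

By Lemma \ref{count}(1), whose proof applies at every point of $\Sigma$, the class $\sum m_jb_j+\sum x_j$ is congruent to $z$ modulo $\mathbf{Z}c_X$. Its degree is constant, so it is constant on the image of $\phi$, and hence on $Z$. The inequality $\dim Z\leq\nu+l$ gives $m\leq d+l$, and Proposition \ref{weighted} gives $z\in S_{d+l-m}(X)$.
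\end{proof}

One inclusion in Theorem \ref{orbits} follows from Theorem \ref{main}. For the other we follow the argument of O'Grady \cite[Proposition 1.3]{OG}, as used in \cite{Vo} and \cite{SYZ}.

\begin{proof}[Proof of Theorem \ref{orbits}]
All the $P_y$ are generically trivial. Indeed, with the torus bundle kept constant as above, the obstruction to lifting the adjoint bundle to $\widehat G$ is a class with finite coefficients. It is locally constant in $y$, hence zero. As the derived group of $\widehat G$ is simply connected, \cite{dJHS} applies.

If $O_z$ has a component of dimension at least $d-i$, Theorem \ref{main} applied to the smooth locus of this component gives $z\in S_i^k(X)$.

For the converse, consider the set of pairs $(y,(x_j))\in Y\times X^d$ such that
$$c_2(P_y(V))=x_1+\ldots+x_d+(k-d)c_X.$$
It is a countable union of closed subvarieties, and it surjects onto $Y$ by Corollary \ref{single}. So it contains a smooth irreducible locally closed subvariety $R$ which is \'etale over $Y$.

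Let $\sigma$ be a nonzero holomorphic $2$-form on $X$. By Mumford's theorem, the form $\sum pr_j^*\sigma$ on $X^d$ has the same pull-back to $R$ as the form induced on $Y$ by $\sigma$ and the second Chern class of the family. Up to a nonzero constant, the latter is Mukai's form
$$(a,b)\mapsto\int_X{\rm tr}_V(a\cup b)\wedge\sigma,\qquad a,b\in H^1(X,\ad P_y)$$
(see \cite[Chapter 10]{HL}). It is nondegenerate by Serre duality, because the trace form of $V$ is nondegenerate on $[\fg,\fg]$. Hence $R\to X^d$ is \'etale as well. Let $U$ be its image.

Let $z=x_1+\ldots+x_i+(k-i)c_X$. The points rationally equivalent to a given point are Zariski dense in $X$, and so is the union of the curves all of whose points have class $c_X$ \cite[Lemmas 3.5 and 2.3]{Vo}. We can thus find points $x_j'$ rationally equivalent to $x_j$, and curves $C_1,\ldots,C_{d-i}$ of this kind, such that
$$\{x_1'\}\times\ldots\times\{x_i'\}\times C_1\times\ldots\times C_{d-i}$$
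meets $U$. The inverse image of this product in $R$ projects onto a nonempty subset of $O_z$ of dimension $d-i$.
\end{proof}

\end{document}
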